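\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{$G$-BSDEs with a Variable $G$: Necessary and Sufficient Conditions for Well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Ji, Peng and Song solved the Lipschitz equation
\[
Y_t=\xi+\int_t^T F(s,Y_s,Z_s)ds-\int_t^T Z_sdB_s-(K_T-K_t)
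\]
in Peng's spaces of quasi-continuous processes, for a constant non-degenerate $G$. We determine the sublinear expectations for which their theorem is true: the expectation must be consistent, its representing set must be saturated, and these two conditions suffice. We also find the exact regularity in $\omega$ required of $F$. In particular, the theorem holds for every bounded uniformly elliptic $G(t,x,A)$ that is merely Borel in $(t,x)$, and for Lipschitz path-dependent, possibly degenerate, volatility bounds. It can fail for H\"older path-dependent bounds.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}

Pardoux and Peng \cite[1990]{PP} proved that, on Wiener space, the backward stochastic differential equation (BSDE)
\[
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)ds-\int_t^T Z_sdB_s
\]
has a unique solution when $f$ is Lipschitz. Their argument rests on the representation of martingales as stochastic integrals, and it works under any martingale law with this property. The purpose of this paper is to find the corresponding statement for sublinear expectations.

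Time-consistent sublinear expectations on path space were introduced by Peng \cite[2004]{P04}. The basic example is the $G$-expectation \cite{P10}, under which the density of $\langle B\rangle$ ranges over a fixed set $\Gamma$ of matrices, with $G(A)=\frac12\sup_{\gamma\in\Gamma}\mathrm{tr}[\gamma A]$. The decomposition of $G$-martingales is due to Soner, Touzi and Zhang \cite[2011]{STZ11} and Song \cite[2011]{Song}. Hu, Ji, Peng and Song \cite[2014]{HJPS} then treated
\begin{equation}\label{e0}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)ds+\int_t^T g(s,Y_s,Z_s)d\langle B\rangle_s-\int_t^T Z_sdB_s-(K_T-K_t).
\end{equation}
They assume that $G$ is non-degenerate, that $\xi\in L_G^\beta$ with $\beta>1$, and that $f,g$ are Lipschitz in $(y,z)$ and belong to $M_G^\beta$ for fixed $(y,z)$. They obtain a unique solution in which $K$ is a decreasing $G$-martingale and, for $1<\alpha<\beta$, the processes $Y$ and $Z$ lie in the completions $S_G^\alpha$ and $H_G^\alpha$ of the elementary processes.

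This theorem has been extended to degenerate $G$ \cite{HJL}, to uniformly continuous, quadratic and monotone generators \cite{WZ,HTW,LZ}, and to diagonal systems \cite{Liu}. In all these works $G$ is independent of $(t,\omega)$. The construction in \cite{HJPS} starts from classical solutions of a fully nonlinear PDE, and these are not available when $G$ is rough or depends on the path.

We consider instead $\E=\sup_{P\in\cP}E_P$, where $\cP$ is any convex, weakly compact set of martingale laws with $d\langle B\rangle_t=a_tdt$ and uniformly bounded moments. The two generators are combined into $F=f+\mathrm{tr}[ga]$. Our results are as follows.
\begin{itemize}
\item The conclusion of \cite{HJPS} holds under $\E$ if and only if $\E$ is consistent and $\cP$ is saturated, in the sense of Definition \ref{defc} (Theorem \ref{main}).
\item The condition $f,g\in M_G^\beta$ can be replaced by a moment bound together with quasi-continuity of the integrals $\int_0^tF(s,y,z)ds$. This is strictly weaker even for constant $G$, and the quasi-continuity is necessary (Theorem \ref{nec}).
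\item The criterion is met by every bounded, uniformly elliptic, Borel $G(t,x,A)$, and by Lipschitz path-dependent volatility bounds without ellipticity (Theorem \ref{appl}). In the latter case no H\"older exponent below one suffices (Remark \ref{holder}).
\end{itemize}
For Borel coefficients there is no Schauder theory, and even a linear martingale problem may have several solutions \cite{Nad}.

The proof of Theorem \ref{main} uses no PDE. Its first ingredient is a supply of quasi-continuous subsolutions, obtained by subtracting from a forward solution the square root of a conditional expectation of its terminal error. We take their envelope, in the spirit of the stochastic Perron method \cite{BS}. The second ingredient is a passage from one measure to all measures. An approximation made under one law remains good on a weak neighbourhood of it, and compactness and the minimax theorem then make it uniform.

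Let us compare this with the theory of second order BSDEs. Soner, Touzi and Zhang \cite[2012]{STZ12} and Possama\"{\i}, Tan and Zhou \cite[2018]{PTZ} solve such equations, the latter for Borel data and very general families of laws. Random $G$-expectations and their martingales are studied in \cite{N13,NS,NvH}. Saturation, formulated with equivalent measures, is used in \cite{N15,PTZ} as a sufficient condition for optional decomposition. These solutions have a c\`adl\`ag $Y$ and a family $(K^P)$, which can be aggregated by \cite{N12} under the continuum hypothesis. They are not shown to belong to the completed spaces. That stronger conclusion, which is the one reached in \cite{HJPS}, is the subject of this paper.

Section 2 describes the framework, Section 3 contains the a priori estimates, and Section 4 proves the main results.

\section{Preliminaries}

Let $\Omega=C_0([0,T];\R^d)$, with canonical process $B$ and raw filtration $(\cF_t)$. Under a single law, stochastic calculus refers to the usual augmentation. We write $\D=\{kT2^{-n}\}\cap[0,T]$ for the dyadic times.

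Throughout, $\cP$ is a nonempty, convex, weakly compact set of laws under which $B$ is a martingale with absolutely continuous bracket. We set
\[
\E[\xi]=\sup_{P\in\cP}E_P[\xi],\qquad \|\xi\|_p=\E[|\xi|^p]^{1/p},
\]
and assume that $\|B_T\|_p<\infty$ for all $p$. A property holds q.s.\ if it holds a.s.\ under every $P\in\cP$. Since the bracket can be computed pathwise, one predictable process $a$ satisfies $d\langle B\rangle_t=a_tdt$ q.s. Put $|z|_t=(z^\top a_tz)^{1/2}$. We use the following notation.
\begin{itemize}
\item $X^*=\sup_t|X_t|$ and $[Z]=(\int|Z_t|_t^2dt)^{1/2}$, both over the time interval under consideration;
\item $L_{ip}(\Omega_t)$ is the space of bounded Lipschitz functions of finitely many $B_s$, $s\le t$, and $L^p_\cP(\Omega_t)$ is its completion under $\|\cdot\|_p$;
\item $S^p_\cP$ is the completion under $\|X^*\|_p$ of the processes $h(t,B_{t_1\wedge t},\dots,B_{t_n\wedge t})$ with $h$ bounded and Lipschitz;
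\item $M^0$ is the space of scalar or vector step processes $\sum_i\phi_iI_{(t_i,t_{i+1}]}$ with $\phi_i\in L_{ip}(\Omega_{t_i})$, and $H^p_\cP$ is its completion under $\|[Z]\|_p$;
\item $\mathbb H^p(P)$ is the space of predictable $Z$ with $[Z]\in L^p(P)$, in which $M^0$ is dense;
\item $\cP(t,P)=\{Q\in\cP:Q=P\text{ on }\cF_t\}$, which is compact.
\end{itemize}

We recall some elementary facts; see \cite{DHP}. The spaces $L^p_\cP(\Omega_t)$ are separable and stable under Lipschitz maps. If $\xi\in L^1_\cP(\Omega_t)$, then $P\mapsto E_P[\xi]$ is continuous on $\cP$. If moreover $\|\xi\|_q<\infty$, then $\xi\in L^p_\cP(\Omega_t)$ for $p<q$. By delayed linear interpolation, a continuous process $X$ belongs to $S^p_\cP$ if and only if
\begin{equation}\label{crit}
X_t\in L^p_\cP(\Omega_t)\ \text{ for all }t,\qquad \lim_{h\to0}\Big\|\sup_{|t-s|\le h}|X_t-X_s|\Big\|_p=0 .
\end{equation}
If $Z\in H^p_\cP$, then $\int ZdB\in S^p_\cP$. Finally, by the Hahn--Banach theorem, $\cP$ contains every law $Q$ with $E_Q\le\E$ on $L_{ip}(\Omega_T)$.

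\begin{definition}\label{defc}
Let $\xi\in L^1_\cP(\Omega_T)$ and let $\eta$ be $\cF_t$-measurable with $\|\eta\|_1<\infty$. We write $\eta=\E_t[\xi]$ if, for every $P\in\cP$,
\begin{equation}\label{cond}
E_P[\xi|\cF_t]\le\eta\quad P\text{-a.s.},\qquad \sup_{Q\in\cP(t,P)}E_Q[\xi]=E_P[\eta].
\end{equation}
We call $\E$ \emph{consistent} if for every $\xi\in L_{ip}(\Omega_T)$ there is $M\in S^1_\cP$ with $M_t=\E_t[\xi]$ for all $t$. We call $\cP$ \emph{saturated} if it contains every local martingale law that is absolutely continuous with respect to some $P\in\cP$.
\end{definition}

The supremum in (\ref{cond}) is attained, and a maximizer $Q$ satisfies $\eta=E_Q[\xi|\cF_t]$ a.s. Hence $\eta$ is q.s.\ unique, and $(\E_t[\xi])_t$ is a supermartingale under every $P\in\cP$. For constant non-degenerate $G$, let $\cP$ be the set of all martingale laws with $a\in\Gamma$, where $\Gamma$ is taken closed and convex. Then $\E$, $\E_t$ and the spaces above are those of \cite{HJPS}; see \cite{DHP,DNS,NvH}.

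\begin{lemma}\label{cons}
Let $\E$ be consistent and $1\le\alpha<p$.
\begin{description}
\item[(i)] If the sets $E_i\in\cF_{t_i}$ form a finite partition of $\Omega$ and $Q_i\in\cP(t_i,P)$, then $Q=\sum_iQ_i(\cdot\cap E_i)$ belongs to $\cP$.
\item[(ii)] Let $X$ be continuous and adapted on an interval, and let $\zeta\ge0$ be Borel. Suppose that for all $t$ and $P$ there is $Q\in\cP(t,P)$ with $X_t\le E_Q[\zeta^p|\cF_t]^{1/p}$ a.s. Then $\|\sup_tX_t^+\|_\alpha\le C_{\alpha,p}\|\zeta\|_p$.
\item[(iii)] For $\xi\in L^p_\cP(\Omega_T)$, the process $\E_t[\xi]$ exists and has a version in $S^\alpha_\cP$.
\end{description}
\end{lemma}

\begin{proof}
(i) Let $\phi\in L_{ip}(\Omega_T)$, $M_t=\E_t[\phi]$, and $\tau=t_i$ on $E_i$. Then $E_Q[\phi]\le E_P[M_\tau]\le M_0=\E[\phi]$.

(ii) Fix $P$, $\lambda>0$ and a finite grid. Let $E_i$ be the event that $t_i$ is the first grid time with $X_{t_i}>\lambda$. Apply (i), using $P$ itself and the time $T$ on the remaining event. This gives
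\[
\lambda^pP(\max_iX_{t_i}>\lambda)\le E_Q[\zeta^p]\le\|\zeta\|_p^p .
\]
Refine the grid and integrate in $\lambda$.

(iii) Approximate $\xi$ by $\xi^n\in L_{ip}(\Omega_T)$. By (ii) with $\zeta=|\xi^n-\xi^m|$, the bounded processes $\E_t[\xi^n]$ form a Cauchy sequence in $S^\alpha_\cP$. The relations (\ref{cond}) pass to the limit.
\end{proof}

For constant $G$, estimates like (ii) go back to \cite{STZ11,Song}. We shall also use three classical theorems. Call a law \emph{complete} if under it every local martingale is a constant plus an integral with respect to $B$.
\begin{itemize}
\item \emph{Jacod--Yor} \cite{JY}. The extreme points of the set of all local martingale laws are complete.
\item \emph{Choquet.} Every $Q\in\cP$ equals $\int P\,\mu(dP)$ for a probability $\mu$ carried by the extreme points of $\cP$.
\item \emph{Minimax} \cite{Fan}. If $\Phi(x,P)$ is convex in $x$ on a vector space, and affine and continuous in $P\in\cP$, then $\inf_x\max_P\Phi=\max_P\inf_x\Phi$.
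\end{itemize}
Under a complete law all martingales are continuous, so $\cF_{t+}$ and $\cF_t$ agree up to null sets.

\section{A priori estimates}

We study the equation
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^TF(s,Y_s,Z_s)ds-\int_t^TZ_sdB_s-(K_T-K_t),
\end{equation}
where $F(\cdot,y,z)$ is a real predictable process for each $(y,z)\in\R\times\R^d$. Write $F^0_t=F(t,0,0)$. For some $\beta>1$ and $L>0$ we consider the conditions
\begin{description}
\item[(H0)] $\E[\int_0^T|F^0_t|^\beta dt]<\infty$;
\item[(H1)] $\int_0^tF(s,y,z)ds\in L^1_\cP(\Omega_t)$ for all $t,y,z$;
\item[(H2)] $|F(t,y,z)-F(t,y',z')|\le L(|y-y'|+|z-z'|_t)$.
\end{description}
When $a$ is bounded and uniformly elliptic, (H2) is the ordinary Lipschitz condition. Thus (\ref{e0}), under the hypotheses of \cite{HJPS}, is a special case.

\begin{definition}
For $\alpha>1$, let $\mathfrak S^\alpha_\cP$ be the set of $(Y,Z,K)\in S^\alpha_\cP\times H^\alpha_\cP\times S^\alpha_\cP$ such that $K$ is decreasing, $K_0=0$, and $\E_t[K_T]=K_t$ for all $t$. A \emph{solution} of (\ref{bsde}) is a triple in some $\mathfrak S^\alpha_\cP$ that satisfies the equation q.s.
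\end{definition}

By (\ref{cond}), the martingale condition says that for all $t$ and $P$ there is $Q\in\cP(t,P)$ with $K_T=K_t$ $Q$-a.s. The next lemma uses the partition of unity device of \cite{HJPS}.

\begin{lemma}\label{subst}
Assume (H0)--(H2). Suppose that $\E[\int_s^t(|X_r-X^n_r|+|Z_r-Z_r^n|_r)dr]\to0$ for some $X^n,Z^n\in M^0$. Then $\int_s^tF(r,X_r,Z_r)dr\in L^1_\cP(\Omega_t)$. This applies in particular when $X$ satisfies (\ref{crit}) on $[s,t]$ and $Z\in H^1_\cP$.
\end{lemma}

\begin{proof}
By (H2) and additivity, we may assume that $(X,Z)$ equals on $(s,t]$ a vector $u$ with entries in $L_{ip}(\Omega_s)$. Take a finite Lipschitz partition of unity $(h_j)$ on the range of $u$, with $h_j$ supported within distance $\varepsilon$ of a point $u_j$. By (H1), $\sum_jh_j(u)\int_s^tF(r,u_j)dr$ belongs to $L^1_\cP(\Omega_t)$. By (H2), its distance from $\int_s^tF(r,u)dr$ is $O(\varepsilon)$.
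\end{proof}

We now fix $P\in\cP$. Until the end of this section all generators satisfy (H2), and $\int_0^T|F^0_r|dr$ has a moment of some order greater than one. Consider processes
\begin{equation}\label{semi}
X_r=X_s+\int_s^r\theta_udB_u+A_r,\qquad s\le r\le t,
\end{equation}
where $A$ is adapted and of finite variation. We do not require $A$ to be right-continuous. Accordingly, $X^*$ and the total variation $\Var A$ are computed along $\D\cup\{s,t\}$, and It\^o's formula is applied to the process of right limits.

Suppose that $X^*\in L^\alpha(P)$ for some $\alpha>1$, and put $K_r=A_r+\int_s^rF(u,X_u,\theta_u)du$. We call $X$ a \emph{$P$-supersolution} with integrand $\theta$ if $K$ is decreasing, and a \emph{$P$-subsolution} if $K$ is increasing.

Parts (i) and (ii) below follow \cite{HJPS}. Part (iii) is a stochastic form of the truncation argument of Boccardo and Murat \cite{BM}.

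\begin{proposition}\label{est}
Let $X$ be as in (\ref{semi}), and let $\|\cdot\|$ be the norm of $L^\alpha(P)$, $\alpha>1$. The following hold with constants independent of $P$.
\begin{description}
\item[(i)] $\|[\theta]\|^2\le C\|X^*\|(\|X^*\|+\|\Var A\|)$.
\item[(ii)] For a super- or subsolution, $\|[\theta]\|+\|\Var A\|+\|K_t\|\le C(\|X^*\|+\|\int_s^t|F^0_r|dr\|)$.
\item[(iii)] If $E_P[[\theta]^2+\Var A]\le R$, then $E_P\int_s^t|\theta_r|_rdr\le C_R\big(E_P\int_s^t|X_r|dr\big)^{1/4}$.
\end{description}
\end{proposition}

\begin{proof}
For (i) and (ii) we may assume, by stopping, that $[\theta]$ is bounded. It\^o's formula for $X^2$ gives
\[
[\theta]^2\le (X^*)^2+2X^*\Var A+2\Big|\int_s^tX_{r-}\theta_rdB_r\Big|.
\]
By the Burkholder--Davis--Gundy inequality,
\[
\|[\theta]\|^2\le C\|X^*\|(\|X^*\|+\|\Var A\|+\|[\theta]\|).
\]
If $K$ is monotone, then (\ref{semi}) and (H2) also give
\[
\|\Var A\|+\|K_t\|\le C\Big(\|X^*\|+\|[\theta]\|+\Big\|\int_s^t|F_r^0|dr\Big\|\Big).
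\]
Young's inequality yields (i) and (ii).

For (iii), take a convex $C^2$ function $\psi$ with $\psi''=1$ on $[-\kappa,\kappa]$ and $|\psi'|\le2\kappa$. The jump terms in It\^o's formula for $\psi(X)$ are nonnegative, so
\[
E_P\int_s^tI_{\{|X_r|\le\kappa\}}|\theta_r|_r^2dr\le C_R\kappa .
\]
Let $\delta=E_P\int_s^t|X_r|dr$. The Cauchy--Schwarz and Markov inequalities give $E_P\int_s^t|\theta_r|_rdr\le C_R\sqrt\kappa+\sqrt{R\delta/\kappa}$. Optimize over $\kappa$.
\end{proof}

\begin{proposition}\label{comp}
On $[s,t]$, let $X$ be a $P$-subsolution for $F$, and let $X'$ be a $P$-supersolution for $F'$ with decreasing part $K'$. Assume that $X_s,X'_s$ are $\cF_s$-measurable, and set
\[
\zeta=(X_t-X'_t)^++\int_s^t\sup_{y,z}|F-F'|(r,y,z)dr .
\]
There is a random variable $\rho_*>0$ with $E_P[\rho_*^{-2}]\le C$ such that, for every $p>1$,
\[
X_s-X_s'+E_P\big[\rho_*|K'_t|\,\big|\cF_s\big]\le C_pE_P[\zeta^p|\cF_s]^{1/p}.
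\]
\end{proposition}

\begin{proof}
Put $D=X-X'$ and $\vartheta=\theta-\theta'$. Let $\rho_s=1$ and
\[
d\rho_r=L\rho_r\Big(\mathrm{sgn}(D_r)dr+\frac{\vartheta_r}{|\vartheta_r|_r}dB_r\Big),
\]
the quotient being zero where the denominator vanishes. All $\cF_s$-conditional moments of $\sup\rho$ and $\sup\rho^{-1}$ are bounded by constants depending only on their order, $L$ and $T$. Integration by parts and (H2) give
\[
D_s-\int_s^t\rho_rdK'_r\le\zeta\sup\rho-N_t ,
\]
where $N$ is a local martingale with $N_s=0$. By Proposition \ref{est}(ii) and H\"older's inequality, $\langle N\rangle_t^{1/2}$ is integrable. Take conditional expectations, with $\rho_*=\inf\rho$.
\end{proof}

Suppose that $F^0$ is bounded. For $\eta\in L^2(\cF_s,P)$ and $\theta\in\mathbb H^2(P)$, let $X^{s,\eta,\theta}$ solve the forward equation
\[
X_t=\eta-\int_s^tF(r,X_r,\theta_r)dr+\int_s^t\theta_rdB_r .
\]

\begin{lemma}\label{fwd}
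\textbf{(i)} $X^{s,\eta,\theta}$ is increasing in $\eta$. It lies above every supersolution, and below every subsolution, with initial value $\eta$ and integrand $\theta$. The map $(\eta,\theta)\mapsto X_t^{s,\eta,\theta}$ is Lipschitz from $L^2(P)\times\mathbb H^2(P)$ to $L^2(P)$.

\textbf{(ii)} Assume (H1). If $\eta\in L^1_\cP(\Omega_s)$ is bounded and $H\in M^0$, then $X_t^{s,\eta,H}\in L^p_\cP(\Omega_t)$ for every $p$.
\end{lemma}

\begin{proof}
Part (i) follows from Gronwall's lemma applied path by path. In (ii), the Picard iterates starting from $\eta+\int HdB$ satisfy (\ref{crit}) on $[s,T]$, by Lemma \ref{subst}. They converge in each of the norms $\|X^*\|_p$.
\end{proof}

\begin{proposition}\label{stab}
Let $\E$ be consistent and $1<\alpha<p$. Let $(Y,Z,K)$ and $(Y',Z',K')$ be solutions with data $(\xi,F)$ and $(\xi',F')$. Put
\[
N=\Big\||\xi|+\int_0^T|F^0_r|dr\Big\|_p,\qquad \delta=\Big\||\xi-\xi'|+\int_0^T\sup_{y,z}|F-F'|dr\Big\|_p,
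\]
and define $N'$ like $N$. Then
\begin{gather*}
\|Y^*\|_\alpha+\|[Z]\|_\alpha+\|K_T\|_\alpha\le CN,\\
\|(Y-Y')^*\|_\alpha\le C\delta,\qquad \|[Z-Z']\|_\alpha^2\le C\delta(N+N').
\end{gather*}
The same estimates hold on subintervals, with the same $C$. In particular, solutions are unique. Moreover, among data with $N<\infty$ and a fixed $L$, solvability in $\mathfrak S^\alpha_\cP$ is preserved under limits in the distance $\delta$.
\end{proposition}

\begin{proof}
Given $t$ and $P$, choose $Q\in\cP(t,P)$ with $K_T=K_t$ $Q$-a.s. On $[t,T]$, $Y$ is then a $Q$-subsolution and $Y'$ is a $Q$-supersolution. Proposition \ref{comp}, Lemma \ref{cons}(ii) and symmetry bound $Y-Y'$. Comparison with the zero solution for the data $(0,F-F^0)$ bounds $Y$. The other estimates follow from Proposition \ref{est}(i) and (ii).

If the data converge, then $(Y^n,Z^n)$ is Cauchy in $S^\alpha_\cP\times H^\alpha_\cP$. By the equation, $K^n$ is Cauchy in $S^\alpha_\cP$. Both (\ref{bsde}) and (\ref{cond}) pass to the limit.
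\end{proof}

\section{Existence and uniqueness}

Our main result is the following.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{description}
\item[(a)] For every $\beta>1$, every $\xi\in L^\beta_\cP(\Omega_T)$ and every $F$ satisfying (H0)--(H2), equation (\ref{bsde}) has a unique solution, and it belongs to $\mathfrak S^\alpha_\cP$ for all $1<\alpha<\beta$.
\item[(b)] Equation (\ref{bsde}) has a solution whenever $F=0$ and $\xi\in L_{ip}(\Omega_T)$.
\item[(c)] $\E$ is consistent and $\cP$ is saturated.
\item[(d)] $\E$ is consistent and every extreme point of $\cP$ is complete.
\end{description}
\end{theorem}

The substantial implication is (d)$\Rightarrow$(a). We prepare it with a version of Peng's nonlinear Doob--Meyer theorem \cite{P99}.

Let $F$ satisfy (H2), with $F^0$ bounded. Under a complete law $P$, the usual Picard iteration solves the classical BSDE with generator $F$ and terminal value $\zeta\in L^2(\cF_t,P)$. Denote its value at time $s$ by $\cE^P_{s,t}[\zeta]$.

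For $r>0$, let $r_n$ be the largest multiple of $h_n=T2^{-n}$ strictly below $r$. For an adapted family $(V_t)$, set $\bar V_r=\lim_nV_{r_n}$. Here and below a limit is read as zero where it does not exist. The process $\bar V$ is predictable.

\begin{lemma}\label{DM}
Assume that the extreme points of $\cP$ are complete. Let $V_t$ be $\cF_t$-measurable, with $\|V_t\|_2<\infty$ for all $t$ and $\|\sup_{\D}|V|\|_2<\infty$. Suppose that
\[
V_s\ge\cE^P_{s,t}[V_t]\quad P\text{-a.s.}
\]
for all $s<t$ and all extreme $P$. Then, under every $Q\in\cP$, the family $V$ has a modification that is a $Q$-supersolution. Its integrand $Z^Q$ is also a version of $Z^{Q'}$ for every $Q'\in\cP$ with $Q'\ll Q$.
\end{lemma}

\begin{proof}
First fix an extreme $P$ and a time $\bar t$. Let $(t_i)$ be the $n$th dyadic partition with $\bar t$ added. Set $Y_0^n=V_0$ and
\[
Y^n_r=\cE^P_{r,t_{i+1}}[V_{t_{i+1}}],\qquad r\in(t_i,t_{i+1}].
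\]
This is a supersolution, with some integrand $Z^n$, and it equals $V$ on the partition. Proposition \ref{comp} with $p=3/2$, together with Doob's inequality, bounds $(Y^n)^*$ in $L^2(P)$. By Proposition \ref{est}(ii), the processes $\phi^n=F(\cdot,Y^n,Z^n)$ are bounded in $L^2(dt\otimes P)$. Let $\phi$ be a weak limit point.

Then $V_t+\int_0^t\phi_rdr$ is a supermartingale on $\D\cup\{\bar t\}$. Hence $V$ has one-sided limits along $\D$; we put $V_{0-}=V_0$ and $V_{T+}=V_T$. Since the augmented filtration is continuous,
\[
V_{t+}\le V_t\le V_{t-}\quad P\text{-a.s.},\qquad t\in\D\cup\{\bar t\}.
\]
The Doob--Meyer theorem and completeness give
\[
V_{t+}=V_{0+}-\int_0^t\phi_rdr+\int_0^tZ^P_rdB_r+K_t,
\]
with $K$ decreasing. Both $[Z^P]$ and $K_T$ are in $L^2(P)$, by Proposition \ref{est}(ii) for the generator $\phi$. For $r\notin\D\cup\{\bar t\}$,
\[
Y^n_r=E_P\Big[V_{t_{i+1}}+\int_r^{t_{i+1}}\phi^n_udu\,\Big|\cF_r\Big]\longrightarrow V_{r+}\quad\text{in }L^1(P).
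\]
Proposition \ref{est}(iii), applied to $Y^n_r-V_{r+}$, shows that $E_P\int|Z^n_r-Z^P_r|_rdr\to0$. Therefore $\phi=F(\cdot,\bar V,Z^P)$. The integrand $Z^P$ does not depend on $\bar t$, and $\bar t$ was arbitrary. So, for all $s<t$,
\begin{equation}\label{super}
V_t\le V_s-\int_s^tF(r,\bar V_r,Z^P_r)dr+\int_s^tZ^P_rdB_r\quad P\text{-a.s.}
\end{equation}
Proposition \ref{est}(ii) now bounds $E_P[[Z^P]^2]$ uniformly over the extreme $P$.

Next let $Q=\int P\,\mu(dP)$ as in Choquet's theorem. For $q\in\D$, consider the sums $\sum(V_{t_{i+1}}-V_{t_i})(B_{t_{i+1}}-B_{t_i})$ over the dyadic partitions of $[0,q]$. Under each extreme $P$ they converge in probability to $\int_0^qa_rZ^P_rdr$. Hence they are Cauchy in $Q$-probability. Along a subsequence they converge $Q$-a.s.\ to limits $C_q$, for all $q$, and so also $P$-a.s.\ for $\mu$-a.e.\ $P$. With $a^\dagger$ the pseudoinverse, define
\[
Z^Q_r=a_r^\dagger\lim_nh_n^{-1}(C_{r_n}-C_{r_n-h_n}).
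\]
By Lebesgue's differentiation theorem, this predictable process is a version of $Z^P$ for $\mu$-a.e.\ $P$. In particular $Z^Q\in\mathbb H^2(Q)$.

Choose $H^k\in M^0$ with $\sum_kE_Q[[Z^Q-H^k]^2]<\infty$. The same sum is finite under $\mu$-a.e.\ $P$. Thus $\lim_k\int_s^tH^kdB$ is a version of $\int_s^tZ^QdB$ both under $Q$ and under these $P$. Integrating (\ref{super}) against $\mu$, we see that it holds with $Q$ in place of $P$.

The variables $K_t=V_t-V_0+\int_0^tF(r,\bar V_r,Z_r^Q)dr-\int_0^tZ^QdB$ therefore satisfy $K_s\ge K_t$ $Q$-a.s.\ for $s<t$. Clipping $K_t$ between its one-sided limits along $\D$ gives a modification with decreasing paths. The resulting modification of $V$ agrees with $\bar V$ outside a countable set of times on almost every path, so it is a supersolution. The last assertion holds because $Z^Q$ is determined by the covariation of $V$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
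The implication (a)$\Rightarrow$(b) is trivial.

Assume (b). The solution satisfies $Y_t=\E_t[\xi]$, so $\E$ is consistent and $Y$ is bounded. Let $Q\ll P\in\cP$ be a local martingale law. The $Q$-local martingale $\int ZdB\ge Y-Y_0$ is bounded below. Hence $E_Q[\xi]\le Y_0=\E[\xi]$ for all $\xi\in L_{ip}(\Omega_T)$, and $Q\in\cP$. This proves (c).

If $\cP$ is saturated, its extreme points are extreme among all local martingale laws. So (c) implies (d), by the Jacod--Yor theorem.

Assume (d). Uniqueness is contained in Proposition \ref{stab}. In Steps 1--6 we prove existence when $|\xi|\le c$ and $|F^0|\le c$.

\medskip\noindent\emph{Step 1. The envelope of subsolutions.}
For $s<T$, let $\cL_s$ be the set of $\eta\in L^2_\cP(\Omega_s)$ with the following property:
\begin{equation}\label{low}
\text{for each }P\in\cP\text{ there are }Q\in\cP(s,P),\ \theta\in\mathbb H^2(Q)\text{ with }X_T^{s,\eta,\theta}\le\xi\ \ Q\text{-a.s.}
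\end{equation}
Put $\cL_T=\{\xi\}$.

Let $b$ solve $-b'=c+Lb$, $b(T)=c$. Then $-b$ is a subsolution and $b$ is a supersolution. By Lemma \ref{fwd}(i) and Proposition \ref{comp}, $-b(s)\in\cL_s$, and every element of $\cL_s$ is at most $b(s)$. The set $\cL_s$ is stable under maxima: paste the two laws and the two integrands along $\{\eta_1\ge\eta_2\}$, using Lemma \ref{cons}(i).

By separability, there is an increasing sequence $\eta_s^n\in\cL_s$ with $|\eta^n_s|\le b(s)$ whose limit $V_s$ dominates every element of $\cL_s$ q.s. We take $\eta^n_T=V_T=\xi$. At this stage $V_s$ is only known to be bounded and $\cF_s$-measurable.

\medskip\noindent\emph{Step 2. $V$ is a supersolution under every law in $\cP$.}
Fix an extreme $P$, times $s<t$, and $\zeta=\eta_t^n$. Let $(y,z)$ be the classical solution under $P$ with $y_t=\zeta$, and let $\varepsilon>0$. Approximate $(y_s,z)$ by $\eta\in L_{ip}(\Omega_s)$ and $H\in M^0$. By Lemma \ref{fwd}(i) we can arrange that $X=X^{s,\eta,H}$ satisfies
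\[
E_P|\eta-y_s|\le\varepsilon,\qquad E_P|X_t-\zeta|^2\le\varepsilon^2 .
\]
Put
\[
R=|X_t-\zeta|^2+\varepsilon^2,\qquad N_r=-\E_r[-R],\qquad U_r=e^{k(t-r)}\sqrt{N_r},
\]
where $k=L+L^2/2$. By Lemmas \ref{fwd}(ii) and \ref{cons}(iii), $N\in S^2_\cP$. Also $N\ge\varepsilon^2$ and $N_t=R$. We claim that
\begin{equation}\label{claim}
\eta-U_s\in\cL_s .
\end{equation}

Given any $P'\in\cP$, choose $Q\in\cP(s,P')$ with $E_Q[R]=E_Q[N_s]$. Lemma \ref{DM} with generator zero applies to $-N$. Since $E_Q[N_t]=E_Q[N_s]$, the monotone part is constant on $[s,t]$. Thus $dN=\vartheta\,dB$ there, for some $\vartheta\in\mathbb H^2(Q)$. With $w=U\vartheta/(2N)\in\mathbb H^2(Q)$, It\^o's formula gives
\[
dU_r=-\Big(kU_r+\frac{|w_r|_r^2}{2U_r}\Big)dr+w_rdB_r,\qquad kU_r+\frac{|w_r|_r^2}{2U_r}\ge L(U_r+|w_r|_r).
\]
By (H2), $X-U$ is a $Q$-subsolution on $[s,t]$ with integrand $H-w$. Moreover $X_t-U_t\le\zeta$. Hence $X_t^{s,\eta-U_s,H-w}\le\zeta$ $Q$-a.s. If $t<T$, continue after time $t$ with a law in $\cP(t,Q)$ and an integrand given by (\ref{low}) for $\zeta$. By Lemma \ref{fwd}(i), this proves (\ref{claim}).

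Under the original law $P$ we have $N_s\le E_P[R|\cF_s]$, so $E_P[U_s]\le C\varepsilon$. Since $V_s\ge\eta-U_s$, letting $\varepsilon\to0$ gives $V_s\ge\cE^P_{s,t}[\eta^n_t]$ $P$-a.s. Letting $n\to\infty$ gives $V_s\ge\cE^P_{s,t}[V_t]$.

By Lemma \ref{DM}, $V$ is a supersolution under every $P\in\cP$. Denote its integrand by $Z^P$, its finite variation part by $A^P$ and its decreasing part by $K^P$. Proposition \ref{est}(ii) gives
\begin{equation}\label{mom}
\sup_{P\in\cP}E_P\big[[Z^P]^p+(\Var A^P)^p+|K_T^P|^p\big]<\infty\quad\text{for all }p>1.
\end{equation}

\medskip\noindent\emph{Step 3. $V_s\in L^2_\cP(\Omega_s)$.}
Fix $s<T$ and $\varepsilon>0$. For $n\ge1$ and $H\in M^0$, let
\[
O_{n,H}=\Big\{Q\in\cP:E_Q\big[\big((\xi-X_T^{s,\eta_s^n,H})^+\big)^2\big]<\varepsilon\Big\}.
\]
These sets are open, by Lemma \ref{fwd}(ii). They cover $\cP$. Indeed, under each $Q$ we have $X_T^{s,V_s,Z^Q}\ge\xi$ by Step 2, and $(V_s,Z^Q)$ can be approximated in $L^2(Q)\times\mathbb H^2(Q)$ by pairs $(\eta^n_s,H)$. Take a finite subcover, and let $n_0$ be the largest index $n$ occurring in it.

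Let $m\ge n_0$ and $P\in\cP$. Choose $Q$ and $\theta$ as in (\ref{low}) for $\eta^m_s$, and then a set $O_{n,H}$ of the subcover containing $Q$. Proposition \ref{comp}, applied under $Q$ to the two forward solutions, yields
\[
0\le\eta^m_s-\eta^{n_0}_s\le\eta^m_s-\eta^n_s\le C\,E_Q\big[\big((\xi-X_T^{s,\eta^n_s,H})^+\big)^2\big|\cF_s\big]^{1/2}.
\]
Since $Q=P$ on $\cF_s$, we obtain $E_P|\eta^m_s-\eta^{n_0}_s|^2\le C\varepsilon$, uniformly in $P$ and $m$. So $(\eta_s^n)$ is Cauchy in $L^2_\cP(\Omega_s)$.

\medskip\noindent\emph{Step 4. The integrated generator.}
Put $\Xi_t^P=\int_0^tF(r,\bar V_r,Z^P_r)dr$. We show that a single $\Xi_t\in L^1_\cP(\Omega_t)$ equals $\Xi_t^P$ $P$-a.s.\ for every $P$.

Fix $Q\in\cP$ and $\varepsilon\in(0,1)$. Under $Q$, approximate $Z^Q$ by $H\in M^0$. Approximate $A^Q$ by its values on a fine dyadic grid, and then approximate these finitely many values by cylinder functions. This gives $A\in M^0$ such that $X=V_0+\int HdB+A$ satisfies, for $P=Q$,
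\begin{equation}\label{loc}
\int_0^TE_P|V_r-X_r|dr<\varepsilon,\qquad E_P\big[[H]^2+\Var A\big]<C_0 .
\end{equation}
By (\ref{mom}), $C_0$ can be chosen independently of $Q$ and $\varepsilon$.

Both left-hand sides in (\ref{loc}) are continuous in $P$. For the first this follows from Step 3 and dominated convergence. For the second, note that $E_P[[H]^2]=E_P[(\int_0^THdB)^2]$. So (\ref{loc}) holds on a neighbourhood of $Q$. On this neighbourhood, Proposition \ref{est}(iii) applied to $V-X$, together with (H2), gives
\[
E_P\Big|\Xi^P_t-\int_0^tF(r,X_r,H_r)dr\Big|\le C\varepsilon^{1/4}.
\]
The integral in this formula belongs to $L^1_\cP(\Omega_t)$, by Lemma \ref{subst}.

Since $Q$ and $\varepsilon$ were arbitrary, $\Phi(\phi,P)=E_P|\Xi^P_t-\phi|$ is continuous in $P$ for each $\phi\in L_{ip}(\Omega_t)$. It is convex in $\phi$. It is affine in $P$, by the last assertion of Lemma \ref{DM}. The minimax theorem gives
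\[
\inf_\phi\max_P\Phi(\phi,P)=\max_P\inf_\phi\Phi(\phi,P)=0.
\]
A minimizing sequence converges in $L^1_\cP(\Omega_t)$ to the required $\Xi_t$. By (\ref{mom}), $\Xi_t\in L^p_\cP(\Omega_t)$ for every $p$.

\medskip\noindent\emph{Step 5. The martingale property.}
Fix $t<T$ and $P$, and choose $Q_n\in\cP(t,P)$ as in (\ref{low}) for $\eta^n_t$. Let $\Delta_n=K^{Q_n}_t-K_T^{Q_n}\ge0$. Comparing the corresponding forward solution with $V$, Proposition \ref{comp} gives
\[
E_{Q_n}[\rho_*\Delta_n]\le E_P[V_t-\eta^n_t]\to0.
\]
By (\ref{mom}), $E_{Q_n}[\Delta_n/\rho_*]$ is bounded. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{min}
E_{Q_n}[\Delta_n]\to0 .
\end{equation}
Now $M_t=V_t+\Xi_t$ is a supermartingale under every law in $\cP$. By (\ref{min}), it satisfies (\ref{cond}) with terminal value $\xi+\Xi_T$. By Lemma \ref{cons}(iii), $M$ has a version belonging to $S^p_\cP$ for every $p$. We use this version from now on.

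\medskip\noindent\emph{Step 6. The integrand.}
Let $H\in M^0$ and $X=M-\int HdB$. Under each $P$ we have $dX=(Z^P-H)dB+dK^P$. For any partition,
\[
\sum_i(X_{t_{i+1}}-X_{t_i})^2-[Z^P-H]^2=2\sum_i\int_{t_i}^{t_{i+1}}(X_r-X_{t_i})dX_r .
\]
By (\ref{crit}), (\ref{mom}) and the Burkholder--Davis--Gundy inequality, the right-hand side tends to zero in $L^1(P)$ with the mesh, uniformly in $P$. So the variables $[Z^P-H]^2$ are versions of one element of $L^1_\cP(\Omega_T)$, all of whose moments are finite.

It follows that $E_P[[Z^P-H]^p]$ is continuous and affine in $P$ for each $p\ge2$. It is convex in $H$, and its infimum over $H$ is zero for each $P$. By the minimax theorem, there is $Z\in H^p_\cP$ that is a version of every $Z^P$.

Define
\[
Y_t=M_t-\int_0^tF(r,\bar V_r,Z_r)dr,\qquad K_t=M_t-M_0-\int_0^tZ_rdB_r .
\]
Then $Y$ is a continuous modification of $V$, so $Y=\bar V$ on $(0,T]$ q.s. By Step 3 and (\ref{crit}), $Y\in S^p_\cP$. The process $K\in S^p_\cP$ is decreasing, and $\E_t[K_T]=K_t$ by (\ref{min}). Thus $(Y,Z,K)$ is a solution in $\mathfrak S^p_\cP$ for every $p>1$.

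\medskip\noindent\emph{Step 7. General data.}
Let $1<\alpha<p<\beta$ and $A_t=\int_0^tF^0_rdr$. By (H0), (H1) and (\ref{crit}), $A\in S^p_\cP$. With $\pi_n(x)=(-n)\vee x\wedge n$, put
\[
\xi^n=\pi_n(\xi+A_T),\qquad F_n(t,y,z)=F(t,y-\pi_n(A_t),z)-F^0_t .
\]
The generator $F_n$ satisfies (H2), is bounded at the origin, and satisfies (H1) by Lemma \ref{subst}. So Steps 1--6 apply to $(\xi^n,F_n)$. In the distance of Proposition \ref{stab}, these data converge to $\xi+A_T$ and $F(t,y-A_t,z)-F^0_t$. The limiting equation therefore has a solution $(\tilde Y,Z,K)\in\mathfrak S^\alpha_\cP$. Then $(\tilde Y-A,Z,K)$ solves (\ref{bsde}).
\end{proof}

The hypothesis on the dependence of $F$ on $\omega$ cannot be weakened.

\begin{theorem}\label{nec}
Let $\E$ be consistent, let $F$ satisfy (H0) and (H2), and let $1<\alpha<\beta$. Suppose that for every horizon $T'\le T$ and every $\xi\in L_{ip}(\Omega_{T'})$, equation (\ref{bsde}) on $[0,T']$ has a solution in $\mathfrak S^\alpha_\cP$. Then (H1) holds.
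\end{theorem}

\begin{proof}
By Proposition \ref{stab}, solutions exist for all terminal values in $L^\alpha_\cP(\Omega_{T'})$. Let $(Y,Z,K)$ be the solution on $[0,T]$ with terminal value zero. By the equation, $A=\int_0^\cdot F(r,Y_r,Z_r)dr$ belongs to $S^\alpha_\cP$.

Fix $t,y,z$, and divide $[0,t]$ into intervals $[t_i,t_{i+1}]$ of length $h$. On the $i$th interval put
\[
U^i_r=y+z\cdot(B_r-B_{t_i})-(A_r-A_{t_i}).
\]
Let $(Y^i,Z^i,K^i)$ be the solution with horizon $t_{i+1}$ and terminal value $U^i_{t_{i+1}}$. On this interval, $(Y^i-U^i,Z^i-z,K^i-K^i_{t_i})$ solves an equation with terminal value zero. Its generator is bounded at the origin by
\[
L(|U^i_r-Y_r|+|z-Z_r|_r).
\]
Since $z-Z\in H^\alpha_\cP$, the integral of this bound over the interval has $\|\cdot\|_\alpha$-norm $o(\sqrt h)$, uniformly in $i$. Proposition \ref{stab} and (\ref{crit}) give
\[
\E\Big[\int_{t_i}^{t_{i+1}}(|Y^i_r-y|+|Z^i_r-z|_r)dr\Big]=o(h)
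\]
uniformly in $i$. Hence $\sum_i\int_{t_i}^{t_{i+1}}F(r,Y^i_r,Z^i_r)dr$ converges to $\int_0^tF(r,y,z)dr$ in $\|\cdot\|_1$. Each of these sums belongs to $L^1_\cP(\Omega_t)$, because all other terms in the equations do.
\end{proof}

\begin{remark}
Let $d=1$, let $\Gamma=[1,2]$ be constant, and let $F(t,y,z)=h(y,z)a_{t/2}$ with $h$ Lipschitz and not identically zero. Then $\int_0^tF(s,y,z)ds=2h(y,z)\langle B\rangle_{t/2}$, so (H0)--(H2) hold. But $F$ is not of the form $f+ga$ with $f,g\in M^1_G$. Indeed, over the laws with $a=1$ on $[T/2,T]$, such a process can be uniformly approximated on that interval by step processes, whereas $a_{t/2}$ may oscillate there arbitrarily fast. So even for constant $G$ we cover generators outside the scope of \cite{HJPS}.
\end{remark}

We finally verify the criterion for variable $G$. Let $\Gamma(t,\omega)$ be nonempty compact convex sets of symmetric matrices $\gamma$ with $0\le\gamma\le\overline\sigma^2I$, and let
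\[
G(t,\omega,A)=\tfrac12\sup_{\gamma\in\Gamma(t,\omega)}\mathrm{tr}[\gamma A].
\]
Denote by $\cP_G$ the set of all martingale laws with $d\langle B\rangle_t=a_tdt$ and $a_t\in\Gamma(t,\omega)$ a.e. Here we take $a_t$ bounded and determined by the increments of the path immediately before $t$, and we put $\langle B\rangle=\int a\,dt$ on every path.

\begin{theorem}\label{appl}
Assume one of the following.
\begin{description}
\item[(A)] $G=G(t,B_t,A)$ is Borel in $(t,x)$, and every $\gamma\in\Gamma(t,x)$ satisfies $\gamma\ge\underline\sigma^2I$ for a constant $\underline\sigma>0$.
\item[(B)] $\Gamma=\{\sigma\sigma^\top(t,B,\langle B\rangle,v):v\in\mathcal U\}$, where $\mathcal U$ is a compact metric space, and $\sigma$ is bounded, continuous, non-anticipative, and Lipschitz in the two paths for the supremum norm, uniformly in $(t,v)$.
\end{description}
Then $\cP_G$ is nonempty, convex and weakly compact, and statement (a) of Theorem \ref{main} holds for $\cP=\cP_G$.
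\end{theorem}

\begin{proof}
Convexity and saturation are immediate, because the constraint is imposed on paths. The moments of $B$ are bounded because $a$ is bounded.

For $\xi\in L_{ip}(\Omega_T)$, let $V_t(\omega)$ be the supremum of the expectations of $\xi$ over all martingale continuations of $\omega|_{[0,t]}$ that obey the constraint after $t$. We use the following result of Nutz and van Handel \cite[Theorem 2.3 and Section 4]{NvH}, valid for any constraint with progressively measurable graph. These suprema have the tower property, and for each $P\in\cP_G$ the variable $V_t$ is the $P$-essential supremum of $E_Q[\xi|\cF_t]$ over $Q\in\cP_G(t,P)$. This family is directed upwards, so (\ref{cond}) holds. It remains to prove that $\cP_G$ is nonempty and closed and that $V\in S^1_\cP$.

For martingale laws with bounded $a$, weak convergence implies joint convergence in law of $(B,\langle B\rangle)$. The distance to a convex set is a convex function. Hence the penalty
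\[
J(P)=E_P\int\mathrm{dist}(a_r,\Gamma(r,\omega))dr
\]
is lower semicontinuous whenever $\Gamma$ is a continuous function of $(r,B,\langle B\rangle)$.

\medskip\noindent\emph{Case (B).} This is the usual coupling argument; compare \cite{CN}. The set $\cP_G=\{J=0\}$ is closed, and solving the SDE with constant $v$ shows that admissible continuations exist. By measurable selection, any admissible continuation solves $dB=\sigma(r,B,\langle B\rangle,v_r)dW$ on an extension of the space, for some control $v$ and Brownian motion $W$. Solve the same equation from another initial path. Gronwall's lemma then shows that $V_t$ is a Lipschitz function of $(B,\langle B\rangle)|_{[0,t]}$, uniformly in $t$. The tower property gives
\[
|V_t-V_s|\le C\Big(\sqrt{t-s}+\sup_{s\le r\le t}|B_r-B_s|\Big).
\]
Since $\langle B\rangle\in S^1_\cP$, the criterion (\ref{crit}) is satisfied.

\medskip\noindent\emph{Case (A).} Let $\mathcal A=\{\gamma:\underline\sigma^2I\le\gamma\le\overline\sigma^2I\}$, and let $\mathcal M$ be the compact set of martingale laws with $a\in\mathcal A$. Set $\Gamma=\mathcal A$ for $t\notin[0,T]$ and mollify $G$ in $(t,x)$. This gives convex compact sets $\Gamma^k(t,x)\subset\mathcal A$ that are Lipschitz in $(t,x)$ and converge a.e.\ to $\Gamma(t,x)$ in the Hausdorff distance. Fix $T'\le T$. For $t\le T'$ and $P\in\mathcal M$, put
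\[
J^k_{t,x}(P)=E_P\int_0^{T'-t}\mathrm{dist}\big(a_r,\Gamma^k(t+r,x+B_r)\big)dr,
\]
and define $J_{t,x}$ in the same way with $\Gamma$. Krylov's estimate \cite[Chapter 2]{Kr} states that
\[
\sup_{P\in\mathcal M}E_P\int_0^T|h(r,B_r)|dr\le C\|h\|_{L^{d+1}} .
\]
Together with tightness, it shows that $J^k_{t,x}\to J_{t,x}$ uniformly on $\mathcal M$. So $J_{t,x}$ is lower semicontinuous, and $\cP_G$ is closed.

For $\psi$ bounded and uniformly continuous, set
\[
u_{n,k}(t,x)=\max_{P\in\mathcal M}\big\{E_P[\psi(x+B_{T'-t})]-nJ^k_{t,x}(P)\big\}.
\]
This is the value of a standard control problem with a Lipschitz running cost. By \cite{FS}, it is the bounded continuous viscosity solution, with terminal value $\psi$, of
\[
\partial_tu+\sup_{\gamma\in\mathcal A}\big\{\tfrac12\mathrm{tr}[\gamma D^2u]-n\,\mathrm{dist}(\gamma,\Gamma^k(t,x))\big\}=0 .
\]
The operator lies between the two Pucci extremal operators of $\mathcal A$. Hence $|u_{n,k}|\le\sup|\psi|$. The Krylov--Safonov estimate \cite{KS,Wang} bounds a H\"older norm of $u_{n,k}$ on $[0,T'-\kappa]\times\R^d$ in terms of $\kappa$, $d$, $\underline\sigma$, $\overline\sigma$ and $\sup|\psi|$ only.

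Let $k\to\infty$ and then $n\to\infty$. By compactness and lower semicontinuity, the limit is
\[
u(t,x)=\max\{E_P[\psi(x+B_{T'-t})]:P\in\mathcal M,\ J_{t,x}(P)=0\}.
\]
It is finite, so admissible laws exist from every starting point. It inherits the H\"older bounds. Also $u(t,\cdot)\to\psi$ uniformly as $t\to T'$. Thus $u$ is uniformly continuous, with a modulus determined by the bound and the modulus of $\psi$.

The map $\psi\mapsto u$ is $1$-Lipschitz for the supremum norm, so uniformly continuous dependence on parameters is preserved. Let $\xi=\varphi(B_{t_1},\dots,B_{t_m})$. By the tower property and backward induction, on each interval $[t_j,t_{j+1}]$ the variable $V_t$ is a bounded uniformly continuous function of $(t,B_t,B_{t_1},\dots,B_{t_j})$. Hence $V\in S^1_\cP$.
\end{proof}

\begin{remark}
In case (A), condition (H1) holds for $F=f(t,B_t,y,z)+\mathrm{tr}[g(t,B_t,y,z)a_t]$ whenever $f$ and $g$ are bounded Borel functions of $(t,x)$ for each $(y,z)$. This follows from Krylov's estimate, as in \cite{HWZ} for constant $G$. So none of $G$, $f$, $g$ needs to be continuous in $(t,x)$.
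\end{remark}

\begin{remark}\label{holder}
In case (B), Lipschitz continuity cannot be replaced by H\"older continuity of any order $\kappa\in(0,1)$, even under uniform ellipticity. Let $d=T=1$, $x_t=\langle B\rangle_t-2t$, and
\[
\Gamma=\big[1,\ 2+\min\{1,(x_t^+)^\kappa\}\big].
\]
As above, $\cP_G$ is convex, compact and saturated. For $1\le c\le2$, let $P_c\in\cP_G$ be the law with $a\equiv c$.

If $c<2$, then $x_{1/2}<0$ under $P_c$, and every admissible continuation keeps $x$ negative. If $c=2$, one may continue along a solution of $\dot x=x^\kappa$ that leaves zero at time $1/2$. So $\max_{Q\in\cP_G(1/2,P_c)}E_Q[x_1]$ is negative for $c<2$ and positive for $c=2$.

If $\E$ were consistent, this quantity would be continuous in $c$, by (\ref{cond}) and Lemma \ref{cons}(iii). Therefore $\E$ is not consistent. By Theorem \ref{main}, equation (\ref{bsde}) with $F=0$ has no solution for some $\xi\in L_{ip}(\Omega_T)$.
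\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} Bayraktar, E. and S\^{\i}rbu, M. (2013) \emph{Stochastic Perron's method for Hamilton--Jacobi--Bellman equations}, SIAM J. Control Optim. 51, 4274--4294.

\bibitem{BM} Boccardo, L. and Murat, F. (1992) \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19, 581--597.

\bibitem{CN} Criens, D. and Niemann, L. (2023) \emph{Nonlinear continuous semimartingales}, Electron. J. Probab. 28.

\bibitem{DHP} Denis, L., Hu, M. and Peng, S. (2011) \emph{Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths}, Potential Anal. 34, 139--161.

\bibitem{DNS} Dolinsky, Y., Nutz, M. and Soner, H.M. (2012) \emph{Weak approximation of $G$-expectations}, Stochastic Process. Appl. 122, 664--675.

\bibitem{Fan} Fan, K. (1953) \emph{Minimax theorems}, Proc. Nat. Acad. Sci. USA 39, 42--47.

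\bibitem{FS} Fleming, W.H. and Soner, H.M. (2006) \emph{Controlled Markov Processes and Viscosity Solutions}, 2nd ed., Springer.

\bibitem{HJL} Hu, M., Ji, S. and Li, X. (2022) \emph{BSDEs driven by $G$-Brownian motion under degenerate case and its application to the regularity of fully nonlinear PDEs}, arXiv:2205.09164.

\bibitem{HJPS} Hu, M., Ji, S., Peng, S. and Song, Y. (2014) \emph{Backward stochastic differential equations driven by $G$-Brownian motion}, Stochastic Process. Appl. 124, 759--784; arXiv:1206.5889.

\bibitem{HWZ} Hu, M., Wang, F. and Zheng, G. (2016) \emph{Quasi-continuous random variables and processes under the $G$-expectation framework}, Stochastic Process. Appl. 126, 2367--2387.

\bibitem{HTW} Hu, Y., Tang, S. and Wang, F. (2021) \emph{Quadratic $G$-BSDEs with convex generators and unbounded terminal conditions}, arXiv:2101.11413.

\bibitem{JY} Jacod, J. and Yor, M. (1977) \emph{\'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales}, Z. Wahrsch. Verw. Gebiete 38, 83--125.

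\bibitem{Kr} Krylov, N.V. (1980) \emph{Controlled Diffusion Processes}, Springer.

\bibitem{KS} Krylov, N.V. and Safonov, M.V. (1981) \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR Izv. 16, 151--164.

\bibitem{LZ} Li, R. and Zhang, X. (2026) \emph{$G$-BSDEs with time-varying monotonicity condition}, arXiv:2601.03006.

\bibitem{Liu} Liu, G. (2018) \emph{Multi-dimensional BSDEs driven by $G$-Brownian motion and related system of fully nonlinear PDEs}, arXiv:1811.07773.

\bibitem{Nad} Nadirashvili, N. (1997) \emph{Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 24, 537--550.

\bibitem{N12} Nutz, M. (2012) \emph{Pathwise construction of stochastic integrals}, Electron. Commun. Probab. 17, no. 24.

\bibitem{N13} Nutz, M. (2013) \emph{Random $G$-expectations}, Ann. Appl. Probab. 23, 1755--1777.

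\bibitem{N15} Nutz, M. (2015) \emph{Robust superhedging with jumps and diffusion}, Stochastic Process. Appl. 125, 4543--4555.

\bibitem{NvH} Nutz, M. and van Handel, R. (2013) \emph{Constructing sublinear expectations on path space}, Stochastic Process. Appl. 123, 3100--3121.

\bibitem{NS} Nutz, M. and Soner, H.M. (2012) \emph{Superhedging and dynamic risk measures under volatility uncertainty}, SIAM J. Control Optim. 50, 2065--2089.

\bibitem{PP} Pardoux, E. and Peng, S. (1990) \emph{Adapted solution of a backward stochastic differential equation}, Systems Control Lett. 14, 55--61.

\bibitem{P99} Peng, S. (1999) \emph{Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type}, Probab. Theory Related Fields 113, 473--499.

\bibitem{P04} Peng, S. (2004) \emph{Filtration consistent nonlinear expectations and evaluations of contingent claims}, Acta Math. Appl. Sin. Engl. Ser. 20(2).

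\bibitem{P10} Peng, S. (2010) \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}, arXiv:1002.4546.

\bibitem{PTZ} Possama\"{\i}, D., Tan, X. and Zhou, C. (2018) \emph{Stochastic control for a class of nonlinear kernels and applications}, Ann. Probab. 46, 551--603.

\bibitem{STZ11} Soner, H.M., Touzi, N. and Zhang, J. (2011) \emph{Martingale representation theorem for the $G$-expectation}, Stochastic Process. Appl. 121, 265--287.

\bibitem{STZ12} Soner, H.M., Touzi, N. and Zhang, J. (2012) \emph{Wellposedness of second order backward SDEs}, Probab. Theory Related Fields 153, 149--190.

\bibitem{Song} Song, Y. (2011) \emph{Some properties on $G$-evaluation and its applications to $G$-martingale decomposition}, Sci. China Math. 54, 287--300.

\bibitem{WZ} Wang, F. and Zheng, G. (2018) \emph{BSDEs driven by $G$-Brownian motion with uniformly continuous generators}, arXiv:1806.02265.

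\bibitem{Wang} Wang, L. (1992) \emph{On the regularity theory of fully nonlinear parabolic equations: I}, Comm. Pure Appl. Math. 45, 27--76.

\end{thebibliography}
\end{document}
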